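\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tran}{^{\mathrm{T}}}
\newcommand{\cid}{\stackrel{d}{\longrightarrow}}
\newcommand{\cip}{\stackrel{p}{\longrightarrow}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\var}{Var}
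\DeclareMathOperator{\Normal}{Normal}

\title{A short proof of the chi-squared limits and bounds\\
for dimension tests in functional sliced inverse regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Hsing (2010) test the dimension of the effective dimension reduction
space by applying sliced inverse regression to the leading sample principal
component scores of a Hilbert-space-valued predictor. Their main theorem says
that, for a Gaussian predictor, the null distribution of the statistic is
asymptotically $\chi^2$ under a rank condition and is asymptotically bounded
by the same $\chi^2$ law otherwise. We give a short proof. The bound comes from
a rotation of the observations that leaves the sample principal components
unchanged. It is obtained in a finite-sample form, simultaneously for all
numbers of components, and so also yields the theorem behind their adaptive
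Neyman test. The limit comes from one matrix identity and the consistency of
the sample eigenfunctions, and the same argument covers the adjusted test for
elliptically contoured predictors.

\medskip\noindent
\textit{AMS subject classifications.} Primary 62H15; secondary 62H25, 62G20.

\noindent
\textit{Key words and phrases.} Adaptive Neyman test, functional data,
orthogonal invariance, principal components, sliced inverse regression.
\end{abstract}

\section{Introduction}

Li (1991) proposed sliced inverse regression (SIR) for models in which a scalar
response is driven by $K$ linear indices of the predictor. The directions
defining the indices span the effective dimension reduction (EDR) space, and
Li's test for $K$ uses the smallest eigenvalues of a between-slice covariance
matrix. Ferr\'e and Yao (2003) carried SIR over to functional predictors. Tests
for $K$ in that setting are due to Li and Hsing (2010), cited below as LH, who
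apply SIR to the first $m$ sample principal component scores. Their main
result, Theorem~3.1, gives a $\chi^2$ limit for the statistic when the
between-slice matrix has the hypothesized rank, and a $\chi^2$ bound when its
rank is smaller.

The bound is the hard part. When the rank is smaller, the error in the
estimated principal components contributes to the limiting distribution. LH
expand the sample eigenfunctions to first order, as in Hall and Hosseini-Nasab
(2006), and pass to a limiting Gaussian matrix by a theorem of Eaton and Tyler
(1994). They then show by covariance calculations that two blocks of this
matrix are independent, and bound its smallest singular values. A further
recursive construction makes the bound joint in $m$.

In this paper, we prove the bound before taking any limit. Given the indices
and the responses, the law of a Gaussian sample is invariant under every
rotation of $\bbR^n$ that fixes the constant vector and the index vectors. Such
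a rotation does not change the sample covariance operator. The estimation error
of the principal components therefore never has to be computed, and the
statistic is dominated by a sum of squared entries of a uniformly distributed
orthonormal frame. For the limit, we write the matrix of slice means as a
matrix of rank at most $K$ plus noise. The estimation error cannot raise the
rank of the first term, so consistency is all that is needed. These two
arguments prove Theorems 3.1, 3.3 and 3.4 of LH without using any of their
auxiliary results.

The ingredients have earlier sources. L\"auter (1996) and L\"auter, Glimm and
Kropf (1998) obtained exact tests from the rotation invariance of scores whose
weights depend only on the total sums of products. The case of no indices in
our Proposition~\ref{pp:finite} is essentially their result. Schott (1984)
gave finite-sample bounds for dimensionality tests in the multivariate normal
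linear model, where there is no principal component step. Bounding the smallest
eigenvalues with trial vectors orthogonal to a block of columns is the device
of Proposition~3.2 in LH. The separation of the predictor into signal and noise
is standard for SIR; see Li (1991) and Nordhausen, Oja and Tyler (2022). Our
Lemma~\ref{lm:tail} is a variant of the reduction in Li (1991) and Eaton and
Tyler (1994), and we prove it directly. What we add is a choice of rotations
that makes the invariance argument work in the presence of unknown indices,
with the correct degrees of freedom and for all $m$ at once.

Section~\ref{sec:model} sets out the model and notation. The results are stated
and discussed in Section~\ref{sec:tests}, and the Appendix contains the proofs.

\section{Model assumptions and preliminaries}\label{sec:model}

Let $X$ be a random element of a real separable Hilbert space $\CH$, with
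$\E\|X\|^4<\infty$, mean $\mu$ and covariance operator $\Gamma$. We observe
$n$ independent copies $(X_i,Y_i)$ of $(X,Y)$, where
\begin{equation}\label{e:model}
Y=f(\langle\beta_1,X\rangle,\ldots,\langle\beta_K,X\rangle,\varepsilon),
\end{equation}
$\beta_1,\ldots,\beta_K\in\CH$, $f$ is an arbitrary measurable function and
$\varepsilon$ is independent of $X$. For a matrix $M$, we write $\|M\|$ for the
Frobenius norm, $\im(M)$ for the range and $M^-$ for the Moore--Penrose
inverse. For a unit vector $u$, put $J_u=I-uu\tran$. All projections are
orthogonal.

\subsection{Principal components}

Let $(\omega_j,\psi_j)$ be the eigenpairs of $\Gamma$, in decreasing order of
$\omega_j$. As in LH, the positive eigenvalues are taken to be distinct, and
the number $m$ of components is at most $\rank(\Gamma)$ and less than $n$. Let
$(\wh\omega_j,\wh\psi_j)$ be the eigenpairs of
$\wh\Gamma=n^{-1}\sum_i(X_i-\bar X)\otimes(X_i-\bar X)$, chosen as a fixed
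measurable function of $\wh\Gamma$. Signs do not affect the test statistics, so
we may take $\langle\wh\psi_j,\psi_j\rangle\ge0$. Define maps from $\CH$ to
$\bbR^m$ by
\[
\Psi x=\bigl(\omega_j^{-1/2}\langle\psi_j,x\rangle\bigr)_{j\le m},\qquad
\wh\Psi x=\bigl(\wh\omega_j^{-1/2}\langle\wh\psi_j,x\rangle\bigr)_{j\le m}.
\]
The standardized scores are $\eta=\Psi(X-\mu)$, which has identity covariance,
and the sample scores are $\wh\eta_i=\wh\Psi(X_i-\bar X)$. By the law of large
numbers, $\wh\Gamma\cip\Gamma$ in operator norm. Simple eigenvalues and their
eigenprojections are continuous in that norm [see, e.g., Dauxois, Pousse and
Romain (1982)]. Hence, for fixed $m$,
\begin{equation}\label{e:consistent}
\wh\Psi\cip\Psi\quad\mbox{in operator norm}.
\end{equation}

\subsection{Gaussian and elliptically contoured predictors}

Let $\xi=(\langle\beta_k,X-\mu\rangle)_{k\le K}$, so that $Y$ is a function of
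$(\xi,\varepsilon)$. Linear least squares regression of $X$ on $\xi$ gives
\begin{equation}\label{e:split}
X=\mu+A\xi+e,
\end{equation}
where $A:\bbR^K\to\CH$ is linear and nonrandom, and $e$ is centered and
uncorrelated with $\xi$. If $X$ is Gaussian, then $e$ is Gaussian and
independent of $(\xi,Y)$. More generally, $X$ is called elliptically contoured
if, for some function $\kappa$,
\begin{equation}\label{e:ell}
\E\exp\{i\langle x,X-\mu\rangle\}=\kappa(\langle x,\Gamma x\rangle),
\qquad x\in\CH.
\end{equation}

\subsection{Sliced inverse regression}

Divide the range of $Y$ into slices $S_1,\ldots,S_H$ with
$p_h=\bbP(Y\in S_h)>0$. Let $n_h$ be the number of responses in $S_h$, and put
$\wh p_h=n_h/n$, $g=(p_h^{1/2})_{h\le H}$ and
$\wh g=(\wh p_h^{1/2})_{h\le H}$. A bar with subscript $h$ denotes an average
over slice $h$. With probability tending to one, no slice is empty and
$\wh\omega_m>0$; limiting arguments are carried out on this event. Define the
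$m\times H$ matrices
\[
B_{(m)}=\bigl[\,p_h^{1/2}\,\E(\eta\mid Y\in S_h)\,\bigr]_{h\le H},\qquad
\wh B_{(m)}=\bigl[\,\wh p_h^{1/2}\,\wh\Psi(\bar X_h-\bar X)\,\bigr]_{h\le H}.
\]
Note that $B_{(m)}g=\E\eta=0$. The between-slice covariance matrices are
$V_{(m)}=B_{(m)}B_{(m)}\tran$ and $\wh V_{(m)}=\wh B_{(m)}\wh B_{(m)}\tran$, and
$K_{(m)}=\rank(V_{(m)})$.

\section{Tests for the dimension of the EDR space}\label{sec:tests}

Throughout, the null hypothesis $K\le K_0$ holds, $H>K_0+1$ and $m>K_0$. Put
$d=H-K_0-1$. For a matrix $M$ with $m$ rows, let
\[
t(M)=\sum_{j=K_0+1}^m\lambda_j(MM\tran),
\]
where $\lambda_j$ is the $j$th largest eigenvalue. The statistic of LH is
$\CT_{K_0,(m)}=n\,t(\wh B_{(m)})$. Theorems \ref{thm:main}, \ref{thm:ell} and
\ref{thm:joint} below are the theorems with the same numbers in LH.

\subsection{Chi-squared tests for a fixed $m$}

\begin{theorem}\label{thm:main}
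Let $X$ be Gaussian, and let $\CX$ have the $\chi^2$ distribution with
$(m-K_0)d$ degrees of freedom.
\begin{enumerate}
\item[\rm(i)] If $K_{(m)}=K_0$, then $\CT_{K_0,(m)}\cid\CX$ as $n\to\infty$.
\item[\rm(ii)] Whatever the value of $K_{(m)}$, and in particular if
$K_{(m)}<K_0$,
\[
\limsup_{n\to\infty}\bbP(\CT_{K_0,(m)}>x)\le\bbP(\CX>x)\qquad\mbox{for all }x.
\]
\end{enumerate}
\end{theorem}

Part (ii) is a consequence of the following finite-sample inequality. A subset
of a Euclidean space is called an \emph{upper set} if increasing any coordinate
of one of its points gives another of its points.

\begin{proposition}\label{pp:finite}
Let $X$ be Gaussian, $K_0<N\le\rank(\Gamma)$ and $n\ge K_0+\max(H,N+1)$. Put
$\nu=n-2K_0-1$. Let $U$ be uniformly distributed over the $\nu\times d$
matrices with orthonormal columns, and let $u_1\tran,\ldots,u_\nu\tran$ be its
rows. Then, on the event that no slice is empty, every closed upper set
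$\CA\subset\bbR^{N-K_0}$ satisfies
\[
\bbP\Bigl\{(\CT_{K_0,(m)})_{K_0<m\le N}\in\CA\Bigm|(\xi_i,Y_i)_{i\le n}\Bigr\}
\le
\bbP\biggl\{\Bigl(n\sum_{j=1}^{m-K_0}\|u_j\|^2\Bigr)_{K_0<m\le N}\in\CA\biggr\}.
\]
\end{proposition}

For elliptically contoured predictors, LH reweight the slices. Let $\wh P$
project onto the span of the eigenvectors belonging to the $m-K_0$ smallest
eigenvalues of $\wh V_{(m)}$, and put
\begin{gather*}
\wh\tau_h=\frac1{(m-K_0)n_h}\sum_{i:\,Y_i\in S_h}
\|\wh P\wh\Psi(X_i-\bar X_h)\|^2,\qquad
\wh\Lambda=\diag(\wh\tau_1^{1/2},\ldots,\wh\tau_H^{1/2}),\\
\wh L=\wh\Lambda(\wh\Lambda J_{\wh g}\wh\Lambda)^-,\qquad
\CT^*_{K_0,(m)}=n\,t(\wh B_{(m)}\wh L).
\end{gather*}
Let $P$ project onto the null space of $V_{(m)}$, and put
$\tau_h=\E(\|P\eta\|^2\mid Y\in S_h)/(m-K_0)$ and
$\Lambda=\diag(\tau_1^{1/2},\ldots,\tau_H^{1/2})$. We assume that $\Lambda$ is
invertible, as the proof in LH also does. This can fail only if $X$ has an atom
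at $\mu$.

\begin{theorem}\label{thm:ell}
If $X$ is elliptically contoured and $K_{(m)}=K_0$, then
$\CT^*_{K_0,(m)}\cid\chi^2_{(m-K_0)d}$ as $n\to\infty$.
\end{theorem}

\subsection{The adaptive Neyman test}

To avoid choosing $m$, LH follow Fan and Lin (1998) and reject for large values
of
\begin{equation}\label{e:neyman}
\max_{K_0<m\le N}\frac{\CT_{K_0,(m)}-(m-K_0)d}{\sqrt{2(m-K_0)d}}.
\end{equation}
Calibrating this test requires a bound that is joint in $m$.

\begin{theorem}\label{thm:joint}
Let $X$ be Gaussian and fix $N$ with $K_0<N\le\rank(\Gamma)$. Let $\CX_{(m)}$ be
the sum of the first $m-K_0$ terms of a sequence of independent $\chi^2_d$
variables. Then, for every closed upper set $\CA\subset\bbR^{N-K_0}$,
\[
\limsup_{n\to\infty}\bbP\bigl\{(\CT_{K_0,(m)})_{K_0<m\le N}\in\CA\bigr\}
\le\bbP\bigl\{(\CX_{(m)})_{K_0<m\le N}\in\CA\bigr\}.
\]
\end{theorem}

The event that \eqref{e:neyman} is at least a given number is of this form.
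Critical values computed from the $\CX_{(m)}$ are therefore asymptotically
valid.

\subsection{Discussion}

\begin{enumerate}
\item[(a)] Directions missed by SIR. The proof of Lemma~1 in LH takes
$b\tran\eta$ to be uncorrelated with $\xi$ for every null vector $b$ of
$V_{(m)}$. This is true in case (i) of Theorem~\ref{thm:main}, but it can fail
in case (ii). For example, let $Y$ be the square of the first coordinate of
$\eta$, with $K=K_0=1$. Then $V_{(m)}=0$, while the variance of that coordinate
in slice $h$ is $\E(Y\mid Y\in S_h)$ rather than $1$. Our proof of (ii) makes
no use of $V_{(m)}$ and covers such models.

\item[(b)] Finite samples. The bound in Proposition~\ref{pp:finite} has no
unknown parameters. For a single $m$, it is $n$ times a null Pillai trace.
Critical values for \eqref{e:neyman} computed from $U$ control the level at
each sample size, even if $N$ is comparable to $n$. The proof needs no
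eigenvalue gaps and allows the slices to depend on the responses. It also
applies when independent Gaussian measurement error is added to $X$, since the
error can be absorbed into $e$.

\item[(c)] Non-Gaussian predictors. LH conjecture an analogue of
Theorem~\ref{thm:main}(ii) for $\CT^*_{K_0,(m)}$ with elliptically contoured
$X$. Our rotation argument relies on normality, and we make no claim about that
conjecture.
\end{enumerate}

\appendix
\setcounter{section}{1}
\setcounter{subsection}{0}
\setcounter{equation}{0}
\section*{Appendix: Proofs}

We use two classical facts from matrix theory. First, the sum of the $k$
smallest eigenvalues of a symmetric matrix $V$ is at most
$\sum_{j\le k}a_j\tran Va_j$ for any orthonormal $a_1,\ldots,a_k$ [Fan (1949)].
Second, $t(M)\le\|M-R\|^2$ whenever $\rank(R)\le K_0$ [Eckart and Young
(1936)].

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:joint}}

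\begin{proof}[Proof of Proposition \ref{pp:finite}]
Condition throughout on $(\xi_i,Y_i)_{i\le n}$, with no slice empty. The $e_i$
in \eqref{e:split} remain independent centered Gaussian elements with a common
law. Since $X$ is Gaussian, $N\le\rank(\Gamma)$ and $n>N$, we have
$\wh\omega_N>0$ almost surely. Let $\Phi_m$ be the $n\times m$ matrix with rows
$n^{-1/2}\wh\eta_i\tran$. It consists of the first $m$ columns of
$\Phi=\Phi_N$, and these columns are orthonormal and orthogonal to
$\one=(1,\ldots,1)\tran$. Let $\CS\subset\bbR^n$ be the span of the $H$ slice
indicators. Multiplying the normalized indicators by $\Phi_m\tran$ gives the
columns of $\wh B_{(m)}$. Thus $\wh V_{(m)}=\Phi_m\tran\Pi\Phi_m$, where $\Pi$
projects onto $\CS$.

\emph{Step 1: splitting the slice space.} Let $\CN\subset\bbR^n$ be spanned by
$\one$ and the $K$ index vectors $(\xi_{1k},\ldots,\xi_{nk})\tran$. Then
$\dim(\CS\cap\CN^\perp)\ge H-K-1\ge d$. Choose an $n\times d$ matrix $C$ with
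orthonormal columns in $\CS\cap\CN^\perp$, and an $n\times K_0$ matrix $D$ such
that the columns of $[\,n^{-1/2}\one\mid D\mid C\,]$ are an orthonormal basis
of $\CS$. Then
\begin{equation}\label{e:V}
\wh V_{(m)}=\Phi_m\tran(DD\tran+CC\tran)\Phi_m.
\end{equation}
The space $\CN+\im(D)$ is orthogonal to $\im(C)$ and has dimension at most
$2K_0+1$. As $\nu\ge d$, there is a $\nu$-dimensional subspace
$\CF\supset\im(C)$ orthogonal to $\CN+\im(D)$. Under the conditioning, $C$, $D$
and $\CF$ are nonrandom.

\emph{Step 2: rotating the sample.} Let $O$ be an orthogonal $n\times n$ matrix
that is the identity on $\CF^\perp$. Since $O$ fixes $\CN$ pointwise, the
rotated sample
\[
\sum_lO_{il}X_l=\mu+A\xi_i+\sum_lO_{il}e_l,\qquad i=1,\ldots,n,
\]
has the same law as the original one. Since $O\one=\one$, it has the same
$\bar X$ and the same $\wh\Gamma$, so its score matrix is $O\Phi$. Hence
$O\Phi$, and likewise $O\tran\Phi$, has the law of $\Phi$. Substitute
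$O\tran\Phi$ for $\Phi$ in \eqref{e:V} and use $OD=D$. This shows that the
matrices $\wh V_{(m)}$, $K_0<m\le N$, have the same joint law as
\[
\widetilde V_{(m)}=\Phi_m\tran(DD\tran+\widetilde C\widetilde C\tran)\Phi_m,
\qquad\widetilde C=OC.
\]
This holds for each fixed $O$, and so it holds when $O$ is drawn from Haar
measure on the orthogonal group of $\CF$, independently of $\Phi$. With that
choice, $\widetilde C$ is a uniformly distributed orthonormal $d$-frame in
$\CF$, independent of $\Phi$.

\emph{Step 3: trial vectors.} For $j=1,\ldots,N-K_0$ in turn, choose a unit
vector $w_j\in\im(\Phi_{K_0+j})$ orthogonal to $\im(D)$ and to
$w_1,\ldots,w_{j-1}$. This is possible because it imposes $K_0+j-1$ linear
conditions in a space of dimension $K_0+j$. As $N-K_0\le\nu$, the Gram--Schmidt
process gives an orthonormal basis $v_1,\ldots,v_\nu$ of $\CF$ such that the
projection of $w_j$ onto $\CF$ lies in $\spn(v_1,\ldots,v_j)$ for each $j$. All
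these vectors are chosen as measurable functions of $\Phi$ alone.

Let $k=m-K_0$. The vectors $a_j=\Phi_m\tran w_j$, $j\le k$, are orthonormal and
satisfy $\Phi_ma_j=w_j$. Fan's inequality and $D\tran w_j=0$ give the first
inequality in
\begin{equation}\label{e:key}
\sum_{j=K_0+1}^m\lambda_j(\widetilde V_{(m)})
\le\sum_{j=1}^k\|\widetilde C\tran w_j\|^2
\le\sum_{j=1}^k\|\widetilde C\tran v_j\|^2.
\end{equation}
For the second, let $c$ be a column of $\widetilde C$ and let $c'$ be its
projection onto $\spn(v_1,\ldots,v_k)$. Then $c-c'$ lies in
$\spn(v_{k+1},\ldots,v_\nu)$, so it is orthogonal to $w_1,\ldots,w_k$. By
Bessel's inequality,
$\sum_{j\le k}(c\tran w_j)^2\le\|c'\|^2=\sum_{j\le k}(c\tran v_j)^2$.

Given $\Phi$, the matrix $[v_1,\ldots,v_\nu]\tran\widetilde C$ has the law of
$U$, and its rows are $(\widetilde C\tran v_j)\tran$. Since \eqref{e:key} holds
for all $m$ simultaneously, the proposition follows.
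\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:joint} and Theorem \ref{thm:main}(ii)]
Write $U=G(G\tran G)^{-1/2}$, where $G$ is a $\nu\times d$ matrix of independent
standard normal variables. Since $G\tran G/n\cip I$, the vectors $n^{1/2}u_j$,
$j\le N-K_0$, converge jointly in law to independent $\Normal(0,I_d)$ vectors.
The probability of an empty slice tends to zero, so
Proposition~\ref{pp:finite} and the portmanteau theorem give
Theorem~\ref{thm:joint}. For Theorem~\ref{thm:main}(ii), take $N=m$, let $\CA$
consist of the points whose last coordinate is at least $x$, and note that
$\bbP(\CX=x)=0$.
\end{proof}

The exact limits rest on the following lemma.

\begin{lemma}\label{lm:tail}
Let $M_n=R_n+n^{-1/2}Z_n$ be random $m\times H$ matrices with
$\rank(R_n)\le K_0$ and $Z_n=O_p(1)$. Suppose that $M_n\cip M$, where $M$ is
nonrandom and has rank $K_0$. Let $P$ and $Q$ project onto the null spaces of
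$M\tran$ and $M$. Then
\[
n\,t(M_n)=\|PZ_nQ\|^2+o_p(1).
\]
\end{lemma}

\begin{proof}
Let $P_n$ and $Q_n$ project onto the orthogonal complements of the first $K_0$
left and right singular vectors of $M_n$. Since $M$ has rank $K_0$, we have
$P_n\cip P$ and $Q_n\cip Q$. Also, $P_nM_n=M_nQ_n=P_nM_nQ_n$, and this matrix
has squared norm $t(M_n)\le\|Z_n\|^2/n$. Therefore $P_nR_n$ and $R_nQ_n$ are
$O_p(n^{-1/2})$. Because $R_n\cip M$ and $\rank(R_n)\le\rank(M)$, we have
$R_n^-=O_p(1)$. It follows that
\[
P_nR_nQ_n=(P_nR_n)\,R_n^-\,(R_nQ_n)=O_p(n^{-1}),
\]
and so $n^{1/2}P_nM_nQ_n=PZ_nQ+o_p(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
We drop the subscript $(m)$ from $B$ and $\wh B$, and treat an array of $H$
elements of $\CH$ as a linear map from $\bbR^H$ to $\CH$. Put
$E_n=[\,n_h^{1/2}\bar e_h\,]_{h\le H}$. By \eqref{e:split},
\begin{equation}\label{e:RZ}
\wh B=R_n+n^{-1/2}Z_n,\qquad
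R_n=\wh\Psi A\,\bigl[\,\wh p_h^{1/2}(\bar\xi_h-\bar\xi)\,\bigr]_{h\le H},\qquad
Z_n=\wh\Psi E_nJ_{\wh g},
\end{equation}
and $\rank(R_n)\le K\le K_0$. Given the slice labels, the columns of $E_n$ are
independent copies of $e$, so $E_n=O_p(1)$. By \eqref{e:consistent} and the law
of large numbers, $Z_n=\Psi E_nJ_g+o_p(1)$ and $\wh B\cip B$.
Lemma~\ref{lm:tail}, with $M=B$, now gives
\begin{equation}\label{e:Tapprox}
\CT_{K_0,(m)}=\|P\Psi E_nJ_gQ\|^2+o_p(1).
\end{equation}
Since $\E(e\mid Y\in S_h)=0$, we have $\im(B)\subset\im(\Psi A)$. The first
space has dimension $K_0$ and the second has dimension at most $K\le K_0$, so
they coincide. Thus $P\Psi A=0$, and
\begin{equation}\label{e:Pe}
P\Psi e=P\eta.
\end{equation}
The columns of $P\Psi E_n$ are therefore independent $\Normal(0,P)$ vectors,
where $P$ has rank $m-K_0$. Finally, $Bg=0$ shows that $J_gQ=Q-gg\tran$ is a
projection of rank $H-K_0-1=d$. The squared norm in \eqref{e:Tapprox} thus has
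the $\chi^2_{(m-K_0)d}$ distribution.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ell}}

The variables $\xi$ and $e$ are uncorrelated linear images of $X-\mu$. By
\eqref{e:ell}, their joint characteristic function at $(b,x)$ is
$\kappa\{\var(b\tran\xi)+\var\langle x,e\rangle\}$. Hence $(\xi,-e)$ has the law
of $(\xi,e)$. Since $\varepsilon$ is independent of $X$, this implies
$\E(e\mid Y\in S_h)=0$, and \eqref{e:Pe} follows as before. As $P\Psi e=P\eta$
has covariance $P$, the same characteristic function shows that the law of
$(\xi,P\eta)$ is unchanged by orthogonal transformations of $P\eta$ within
$\im(P)$. Given $Y\in S_h$, the vector $P\eta$ thus has mean zero and covariance
$\tau_hP$.

Given the slice labels, the columns of $E_n$ are independent normalized sums of
i.i.d.\ centered elements with finite second moments. So $E_n=O_p(1)$, and the
central limit theorem in $\bbR^m$ gives
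\[
P\Psi E_n\cid\CZ\Lambda,
\]
where $\CZ$ has $H$ independent $\Normal(0,P)$ columns. As before,
\eqref{e:RZ} holds with $Z_n=\Psi E_nJ_g+o_p(1)$ and $\wh B\cip B$. In
particular, $\wh P\cip P$, and $\wh\tau_h\cip\tau_h$ by \eqref{e:consistent} and
the law of large numbers. The Moore--Penrose inverse is continuous on the
matrices of rank $H-1$, so $\wh L\cip L:=\Lambda(\Lambda J_g\Lambda)^-$.

The matrix $J_gL\Lambda J_g$ is the projection onto $\im(J_g\Lambda)$, namely
$J_g$. With $B=BJ_g$, this gives $BL\Lambda J_g=B$, and hence
$\im(BL)=\im(B)$. Let $Q^*$ project onto the null space of $BL$. Applying
Lemma~\ref{lm:tail} to $\wh B\wh L=R_n\wh L+n^{-1/2}Z_n\wh L$, we obtain
\[
\CT^*_{K_0,(m)}=\|P\Psi E_nJ_gLQ^*\|^2+o_p(1)\cid\|\CZ\Lambda J_gLQ^*\|^2.
\]
The null space of $\Lambda J_g\Lambda$ is spanned by the unit vector
$a=\Lambda^{-1}g/\|\Lambda^{-1}g\|$. Therefore $\Lambda J_gL=J_a$ and $BLa=0$.
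It follows that $\Lambda J_gLQ^*=Q^*-aa\tran$ is a projection of rank $d$, and
the limit is $\chi^2_{(m-K_0)d}$.\qed

\end{document}
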